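# A short proof of the Grantcharov–Serganova equivalence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grantcharov and Serganova proved that bounded generalized weight $\mathfrak{sl}_{n+1}$-modules with certain nonintegral or singular central characters are the same as modules over twisted differential operators on $\mathbb P^n$, with the twist allowed to vary infinitesimally. We give an elementary proof of the full theorem by recovering the Euler operator from a single $2\times2$ minor. The proof uses no classification of simple modules or of cuspidal blocks.

## 1. Introduction

### The theorem

We work over $\mathbb C$, and indices run over $0,\dots,n$. Let $E_{ij}\in\mathfrak{gl}_{n+1}$ be the matrix units and let $I=\sum E_{ii}$. Let $\mathfrak g=\mathfrak{sl}_{n+1}$, with diagonal Cartan subalgebra $\mathfrak h$. Put $U=U(\mathfrak g)$, with centre $Z$.

In the Weyl algebra on $t_0,\dots,t_n$, let $\mathcal D^E$ be the centralizer of $E=\sum t_i\partial_i$. It has the basis $t^\alpha\partial^\beta$, $|\alpha|=|\beta|$. There is a homomorphism
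$$\psi:U(\mathfrak{gl}_{n+1})\to\mathcal D^E,\qquad E_{ij}\mapsto t_i\partial_j .$$
Let $\Psi$ be the restriction functor from $\mathcal D^E$-modules to $U$-modules. Put $\mathcal H=\mathbb C[t_0\partial_0,\dots,t_n\partial_n]$ and $\mathcal H'=\psi(U(\mathfrak h))$, so that $\mathcal H=\mathcal H'[E]$.

Fix $a\in\mathbb C$, and let $\chi$ be the central character of the highest weight $a\varepsilon_0|_{\mathfrak h}$. A *$\chi$-module* is a $U$-module on which $z-\chi(z)$ is locally nilpotent for every $z\in Z$. A *generalized weight module* is a direct sum of joint generalized eigenspaces of $\mathfrak h$, or of $\mathcal H$. It is *bounded* if the dimensions of these spaces, called multiplicities, have a common finite bound. The categories of [GS] are as follows.

* $\mathcal{GB}^\chi$ consists of the bounded generalized weight $\chi$-modules. $\overline{\mathcal{GB}}{}^\chi$ consists of the modules whose finitely generated submodules lie in $\mathcal{GB}^\chi$. Their full subcategories of $\mathfrak h$-semisimple modules are $\mathcal B^\chi$ and $\overline{\mathcal B}{}^\chi$.
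* $(\mathcal D^E,\mathcal H)^a\text{-mod}$ consists of the generalized weight $\mathcal D^E$-modules on which $E-a$ is locally nilpotent. A superscript $\mathrm b$ means bounded (see also the remark in §2). A subscript $\mathrm s$ means semisimple over $\mathcal H'$.

**Theorem** (Grantcharov–Serganova [GS, §8.2]). *Assume either that $n=1$ and $a\ne-1$, or that $n\geq2$ and $a\in(\mathbb C\setminus\mathbb Z)\cup\{-1,\dots,-n\}$. Then $\Psi$ gives equivalences*
$$
\begin{aligned}
{}^{\mathrm b}(\mathcal D^E,\mathcal H)^a\text{-mod}&\simeq\mathcal{GB}^\chi,&\qquad
(\mathcal D^E,\mathcal H)^a\text{-mod}&\simeq\overline{\mathcal{GB}}{}^\chi,\\
{}^{\mathrm b}_{\mathrm s}(\mathcal D^E,\mathcal H)^a\text{-mod}&\simeq\mathcal B^\chi,&
{}_{\mathrm s}(\mathcal D^E,\mathcal H)^a\text{-mod}&\simeq\overline{\mathcal B}{}^\chi .
\end{aligned}
$$

### Previous work

The only proof of the full theorem that I know is the one in [GS]. It has three substantial inputs:

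* Mathieu's description of simple bounded modules as twisted localizations of highest weight modules [M];
* results of Grantcharov and Serganova on extensions of cuspidal modules [GS2];
* the classification of generalized cuspidal blocks by Mazorchuk and Stroppel [MS].

That proof constructs injective modules from logarithms and compares socle filtrations in the cuspidal case. It then transports the injectives to the other blocks by twisted localization.

Later work relates cuspidal modules to the minimal finite $W$-algebra. G. Liu and Y. Li [LY] prove an equivalence with finite-dimensional $W$-algebra modules, and take the structure of the blocks from [GS2]. G. Liu and M. Li [LM] realize the simple cuspidal modules without twisted localization. These results concern cuspidal weight modules, whereas the theorem covers all bounded generalized weight modules.

### What is new

The contribution of this note is a direct proof that needs none of these inputs. It also gives the inverse functor explicitly. For $n\ge2$, extend $M\in\mathcal{GB}^\chi$ to $\mathfrak{gl}_{n+1}$ by letting $I$ act as $a$, and write $e_{ij}$ for the action of $E_{ij}$. Consider
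$$c=e_{nn}-e_{n0}\,e_{10}^{-1}\,e_{1n}.$$
Boundedness forces $c$ to have finitely many eigenvalues. The central character forces the extreme eigenvalues to be $0$, so $c$ is nilpotent. But $\operatorname{ad}c$ is diagonalizable, so $c$ is central. It then acts on $M$ itself, and
$$t_i\partial_j\mapsto e_{ij}-\delta_{ij}c$$
is the required action of $\mathcal D^E$.

Inverting a root vector and splitting off a Weyl algebra is a known device; see Joseph [J], Premet [P] and Liu [L]. We need only one Weyl pair, and we prove the splitting below. Lemma 1 is also known (see [Pr, §4]), and we include its proof.

### Standard facts used

Besides the PBW theorem and the noetherianity of $U$, we use three facts.

**(F1)** Conjugation by $GL_{n+1}$ fixes the centres of $U$ and $U(\mathfrak{gl}_{n+1})$ and preserves their two-sided ideals. Indeed, these automorphisms are generated by the $\exp(s\operatorname{ad}E_{ij})$ with $i\ne j$. In particular, ideals are stable under permutations of the indices.

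**(F2)** If $\operatorname{ad}x$ is locally nilpotent on an algebra $R$, then the powers of $x$ form an Ore set. We write $R_x$ and $M_x=R_x\otimes_RM$ for the localizations. The kernel of $M\to M_x$ consists of the vectors killed by a power of $x$.

**(F3)** (Capelli; see [U].) For $u\in\mathbb C$, put $A_{ij}=E_{ij}+\delta_{ij}(n-i-u)$. Then
$$K(u)=\sum_\sigma\operatorname{sgn}(\sigma)A_{\sigma(0),0}\cdots A_{\sigma(n),n}$$
is central in $U(\mathfrak{gl}_{n+1})$. On a highest weight vector of weight $(\lambda_0,\dots,\lambda_n)$ only the diagonal term survives, so $K(u)$ acts by $\prod_i(\lambda_i+n-i-u)$.

## 2. A reduction, and the case $n=1$

In $U(\mathfrak{gl}_{n+1})$ define the minors
$$\Delta^{ik}_{jl}=(E_{ij}E_{kl}-\delta_{jk}E_{il})-(E_{il}E_{kj}-\delta_{lk}E_{ij}).$$
They are antisymmetric in $j,l$ and, by the commutation relations, in $i,k$.

**Lemma 1.** *The map $\psi$ identifies $\mathcal D^E$ with the quotient of $U(\mathfrak{gl}_{n+1})$ by the ideal generated by all $\Delta^{ik}_{jl}$.*

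*Proof.* Both parentheses map to $t_it_k\partial_j\partial_l$, so $\psi$ kills the minors. In the quotient, modulo terms of lower degree, a monomial $E_{i_1j_1}\cdots E_{i_rj_r}$ depends only on the multisets $\{i_s\}$ and $\{j_s\}$. Choose one monomial for each pair of multisets. These monomials span the quotient. Their images are the elements $t^\alpha\partial^\beta+(\text{lower order})$, one for each pair with $|\alpha|=|\beta|$, and these form a basis of $\mathcal D^E$. ∎

**Lemma 2.** *For $z\in Z$ we have $\psi(z)\in\chi(z)+(E-a)\mathbb C[E]$.*

*Proof.* Since $\psi(z)$ commutes with all $t_i\partial_i$, it is a polynomial in them. Since it commutes with all $t_i\partial_j$, this polynomial is invariant under all the shifts $\varepsilon_i-\varepsilon_j$. So it is a polynomial in $E$. Now apply it to the highest weight vector $t_0^a$. ∎

We deduce the theorem from the following statement.

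**Proposition 3.** *Under the hypothesis of the theorem:*

1. *The map $U\to\mathcal D^E/(E-a)^k$ is surjective for every $k\geq1$.*
2. *For $M\in\mathcal{GB}^\chi$, the action of $U$ extends along $\psi$ to an action of $\mathcal D^E$ in which $E-a$ is nilpotent.*

*Proof of the theorem from Proposition 3.* Let $N$ be a $\mathcal D^E$-module on which $E-a$ is locally nilpotent. By Lemma 2, it is a $\chi$-module. Since $\mathcal H=\mathcal H'[E]$, its generalized weight spaces for $\mathcal H$ and for $\mathfrak h$ coincide. Also, $N$ is $\mathcal H'$-semisimple exactly when it is $\mathfrak h$-semisimple. It therefore suffices to prove that $(\mathcal D^E,\mathcal H)^a\text{-mod}\simeq\overline{\mathcal{GB}}{}^\chi$. The other three equivalences follow by restriction.

*$\Psi$ takes values in $\overline{\mathcal{GB}}{}^\chi$.* Each adjoint weight space of $\mathcal D^E$ has the form $b\mathcal H$ for one monomial $b$. So for a generalized weight vector $v$, the multiplicities of $\mathcal D^Ev$ are at most $\dim\mathcal Hv<\infty$.

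*$\Psi$ is fully faithful.* Let $\varphi:N\to N'$ be $U$-linear, and let $v\in N$ and $D\in\mathcal D^E$. Choose $k$ such that $(E-a)^k$ kills both $v$ and $\varphi(v)$. By part 1, there is $y\in U$ with $\psi(y)\equiv D$ modulo $(E-a)^k$. Then $\varphi(Dv)=\varphi(yv)=y\varphi(v)=D\varphi(v)$.

*$\Psi$ is surjective on objects.* By part 2, each finitely generated submodule of $M\in\overline{\mathcal{GB}}{}^\chi$ is a $\mathcal D^E$-module on which $E-a$ is nilpotent. By fullness, the inclusions between these submodules are $\mathcal D^E$-linear. So the actions glue to an action on $M$. ∎

**Remark.** In [GS] the superscript $\mathrm b$ is also described by finiteness of the multiplicities. For $\mathcal D^E$-modules supported in one coset of the root lattice, the two conditions agree. Indeed, $t_i\partial_j$ maps the generalized weight space of $\mu$ bijectively to that of $\mu+\varepsilon_i-\varepsilon_j$ unless $(\mu_i+1)\mu_j=0$. Hence, within a coset, the multiplicity of $\mu$ depends only on the set $\{i:\mu_i\in\mathbb Z_{<0}\}$.

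*Proof of Proposition 3 for $n=1$.* The Casimir element $\Omega=(E_{00}-E_{11}-1)^2+4E_{01}E_{10}$ satisfies
$$\chi(\Omega)=(a+1)^2,\qquad 4\Delta^{01}_{01}=(I+1)^2-\Omega .$$
Put $w=\Omega-(a+1)^2$. By Lemma 1, $\mathcal D^E$ is obtained from $U$ by adjoining a central element $s=E-a$ subject to
$$w=2(a+1)s+s^2 .$$
As $a\ne-1$, this power series has a compositional inverse $s=g(w)\in w\mathbb C[[w]]$. Modulo $s^k$, this formula expresses $s$ as a polynomial in $w$, which proves part 1. On $M\in\mathcal{GB}^\chi$ the operator $w$ is nilpotent, and letting $s$ act as $g(w)$ proves part 2. ∎

**From now on, $n\ge2$ and $a\in(\mathbb C\setminus\mathbb Z)\cup\{-1,\dots,-n\}$.**

## 3. Two consequences of the central character

Identify $U$ with $U(\mathfrak{gl}_{n+1})/(I-a)$, and let $e_{ij}\in U$ be the image of $E_{ij}$. Explicitly,
$$e_{ij}=E_{ij}+\delta_{ij}\frac{a-I}{n+1},\qquad\text{so}\qquad\psi(e_{ij})=t_i\partial_j+\delta_{ij}\frac{a-E}{n+1}.\tag{1}$$
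Put $x=e_{10}$.

**Lemma 4.** *Let $v\neq0$ be a vector in a $\chi$-module, with $e_{nn}v=\lambda v$.*

* (a) *If $e_{jn}v=0$ for all $j<n$, then $\lambda\in\{0,1,\dots,n-1,\ a+n\}$.*
* (b) *If $e_{nj}v=0$ for all $j<n$, then $\lambda\in\{-1,\dots,-n,\ a\}$.*

*Proof.* We regard $K(u)$ as an element of $Z$ through the identification above. Evaluating it on $t_0^a$ gives
$$\chi(K(u))=(a+n-u)\prod_{i=0}^{n-1}(i-u).\tag{2}$$
In case (a), the rightmost factor of every term of $K(\lambda)$ kills $v$. Hence $\chi(K(\lambda))=0$, which proves (a).

For (b), let $K'(u)$ be the image of $K(u)$ under the automorphism $E_{ij}\mapsto-E_{ji}$ of $U(\mathfrak{gl}_{n+1})$. It is again central. By Lemma 2, we may compute $\chi(K'(u))$ on $t_n^a$. For the twisted action, this is a highest weight vector of weight $(0,\dots,0,-a)$. Thus
$$\chi(K'(u))=(-a-u)\prod_{i=1}^n(i-u).$$
The rightmost factor of every term of $K'(-\lambda)$ kills $v$, so $\chi(K'(-\lambda))=0$. ∎

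**Lemma 5.**

* (a) *A $\chi$-module on which all $e_{ij}$ with $i\ne j$ act locally nilpotently is zero.*
* (b) *Let $R$ be a quotient algebra of $U$ in which $z-\chi(z)$ is nilpotent for every $z\in Z$. Then $Rx^kR=R$ for all $k$, and $R\to R_x$ is injective.*
* (c) *With $R$ as in (b), let $y$ be an element of an algebra containing $R$. If $y$ commutes with $R$ and $xy\in R$, then $y\in R$.*

*Proof.* (a) The operators
$$\exp(e_{ij})\,e_{ji}\exp(-e_{ij})=e_{ji}+e_{ii}-e_{jj}-e_{ij}$$
are also locally nilpotent. So $\mathfrak g$ has a basis acting locally nilpotently, and by PBW every cyclic submodule is finite-dimensional. A nonzero module would therefore contain a finite-dimensional simple module, of highest weight $(\lambda_i)$, say. The numbers $\lambda_i+n-i$ are distinct and congruent modulo $\mathbb Z$. By (F3) and (2), they are $0,\dots,n-1,a+n$. This contradicts the hypothesis on $a$.

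(b) By (F1), $e_{ij}^k=0$ in $R/Rx^kR$ for all $i\neq j$. This quotient is therefore zero by (a). The kernel $T$ of $R\to R_x$ is a two-sided ideal. It is finitely generated as a right ideal, so $x^kT=0$ for some $k$. Hence $T=Rx^kRT=0$.

(c) We have $y\in RxRy=R(xy)R\subseteq R$. ∎

## 4. The element $c$

For $2\le k\le n$, define in $U_x$
$$p_k=e_{k0},\qquad q_k=x^{-1}e_{1k}.$$
These elements commute with $x$. They satisfy $[q_k,p_l]=\delta_{kl}$ and $[p_k,p_l]=[q_k,q_l]=0$. Write $p=p_n$ and $q=q_n$, and put
$$c=e_{nn}-pq\in U_x,\qquad m=xc=e_{10}e_{nn}-e_{n0}e_{1n}\in U.$$
The elements $e_{nn}$ and $pq$ have the same commutators with $\mathfrak h$, $x$, $p_k$ and $q_k$. So $c$ commutes with all of these.

**Lemma 6.** *Let $W$ be the Weyl algebra generated by $p$ and $q$, and let $C$ be its centralizer in $U_x$. Then $U_x=W\otimes C$, and $\operatorname{ad}c$ is diagonalizable on $U_x$.*

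*Proof.* The derivations $\operatorname{ad}p$, $\operatorname{ad}x$ and $\operatorname{ad}e_{1n}$ are locally nilpotent on $U$ and kill $x^{-1}$. They are therefore locally nilpotent on $U_x$. So is $\operatorname{ad}q$, because
$$[q,b]=x^{-1}\bigl([e_{1n},b]-[x,b]\,q\bigr),$$
and the two derivations and two multiplication operators on the right commute with one another.

If $\delta$ is a locally nilpotent derivation of an algebra $B$ and $\delta(t)=1$, then $B=\bigoplus_{k\geq 0}t^k\ker\delta$. Indeed, if $\delta^{k+1}b=0$, then $\delta^k$ kills $b-t^k\delta^k(b)/k!$, which gives spanning by induction. Applying $\delta^k$ to a relation of top degree $k$ gives directness.

Apply this first to $(\delta,t)=(\operatorname{ad}q,p)$ on $U_x$, and then to $(-\operatorname{ad}p,q)$ on $\ker\operatorname{ad}q$. We obtain $U_x=\bigoplus p^kq^lC=W\otimes C$.

Finally, $c\in C$. The derivation $\operatorname{ad}c$ vanishes on $W$. On $C$ it agrees with $\operatorname{ad}e_{nn}$, which is diagonalizable. ∎

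The next lemma is the heart of the proof.

**Lemma 7.** *If $M\in\mathcal{GB}^\chi$ has multiplicities at most $d$, then $m^dM=0$.*

*Proof.* Splitting $M$ into direct summands, we may assume that its weights lie in one coset of the root lattice. The roots $\alpha_k=\varepsilon_k-\varepsilon_0$, $1\le k\le n$, form a basis of this lattice. The elements $x$, $p_k$, $q_k$ have weights $\alpha_1$, $\alpha_k$, $-\alpha_k$.

Let $N=M_x$. Its generalized weight space $N_\mu$ is the increasing union of the spaces $x^{-r}\otimes M_{\mu+r\alpha_1}$, so $\dim N_\mu\le d$. Since $c$ preserves each $N_\mu$, we have a decomposition
$$N=\bigoplus_{\lambda\in\Sigma}N(\lambda)$$
into nonzero generalized eigenspaces of $c$. Each $N(\lambda)$ is a module over the algebra $A$ generated by $\mathfrak h$, $x^{\pm1}$ and all the $p_k,q_k$.

**Step 1: $\Sigma$ is finite.** Start with $N(\lambda)$ and take $k=2,\dots,n$ in turn. If $q_k$ is not injective on the current module, pass to the nonzero $A$-submodule of vectors killed by a power of $q_k$. On this submodule $p_k$ is injective: if $p_kv=0=q_k^rv$ with $r\geq1$, then $rq_k^{r-1}v=[q_k^r,p_k]v=0$, and by induction $v=0$.

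We end with a nonzero $A$-submodule on which, for each $k$, one of $p_k,q_k$ is injective. Hence the weights of $N(\lambda)$ include a set
$$\mu+\mathbb Z\alpha_1\pm\mathbb Z_{\ge0}\alpha_2\pm\dots\pm\mathbb Z_{\ge0}\alpha_n$$
for some $\mu$ and some choice of signs. Finitely many such sets, in the same coset and with the same signs, always have a common point. So each choice of signs occurs for at most $d$ values of $\lambda$, and $|\Sigma|\le2^{n-1}d$.

**Step 2: $\Sigma\subseteq\{0\}$.** Fix a coset of $\mathbb Z$ in $\mathbb C$ that meets $\Sigma$. Let $\lambda_-$ and $\lambda_+$ be the elements of $\Sigma$ in this coset with the smallest and largest real part. Choose corresponding eigenvectors $v_\pm\in N$ of $c$.

Regard $N$ as a $C$-module only, and form two new modules over $U_x=W\otimes C$:
$$N_-=(W/Wq)\otimes N,\qquad N_+=(W/Wp)\otimes N .$$
Both are $\chi$-modules, since $Z\subseteq C$. On both, $e_{nn}$ acts as $pq\otimes1+1\otimes c$.

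On the basis vector $p^r$ of $W/Wq$, the operator $pq$ acts by $r$. So the eigenvalues of $e_{nn}$ on $N_-$ lie in $\Sigma+\mathbb Z_{\ge0}$. The vector $1\otimes v_-$ has eigenvalue $\lambda_-$, while $\lambda_--1$ is not an eigenvalue. Each $e_{jn}$ with $j<n$ lowers the eigenvalue by $1$, so it kills $1\otimes v_-$. By Lemma 4(a),
$$\lambda_-\in\{0,1,\dots,n-1,\ a+n\}.$$

On the basis vector $q^r$ of $W/Wp$, the operator $pq$ acts by $-r-1$. So $1\otimes v_+\in N_+$ has eigenvalue $\lambda_+-1$, while $\lambda_+$ is not an eigenvalue on $N_+$. Hence each $e_{nj}$ with $j<n$ kills $1\otimes v_+$. By Lemma 4(b),
$$\lambda_+\in\{0,-1,\dots,1-n,\ a+1\}.$$

If the coset is not $\mathbb Z$, then $\lambda_+-\lambda_-=(a+1)-(a+n)<0$, which is absurd. If the coset is $\mathbb Z$, the hypothesis on $a$ gives $\lambda_+\le0\le\lambda_-$, so $\lambda_+=\lambda_-=0$. Thus $\Sigma\subseteq\{0\}$.

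**Step 3: return to $M$.** By Step 2, $m^d=x^dc^d$ kills $M_x$. Put $J=Um^dU$. Then $JM$ lies in the kernel of $M\to M_x$, so $x$ acts locally nilpotently on $JM$.

The same argument applies to the twist of $M$ by any permutation of the indices. By (F1), $J$ is stable under these permutations. Hence every $e_{ij}$ with $i\ne j$ acts locally nilpotently on $JM$. By Lemma 5(a), $JM=0$. ∎

## 5. Proof of Proposition 3 for $n\ge2$

**Part 1.** Let $R$ be the image of $U$ in $\mathcal D^E/(E-a)^k$. By Lemma 2, it satisfies the hypothesis of Lemma 5(b). By (1),
$$\psi(m)=\psi(x)\,\frac{a-E}{n+1}.$$
Lemma 5(c) now gives $E\in R$. Since $\psi(U)$ and $E$ generate $\mathcal D^E$ by Lemma 1, part 1 follows.

**Part 2.** Let $M\in\mathcal{GB}^\chi$ have multiplicities at most $d$, and let $R$ be the image of $U$ in $\operatorname{End}_{\mathbb C}M$. Then $(z-\chi(z))^d=0$ in $R$ for all $z\in Z$. So $R\subseteq R_x$ by Lemma 5(b).

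By Lemma 7, $c^d=x^{-d}m^d=0$ in $R_x$. Hence $\operatorname{ad}c$ is nilpotent on $R_x$. By Lemma 6 it is also diagonalizable, because $R_x$ is a quotient of $U_x$. Therefore $c$ is central in $R_x$. Since $xc=m\in R$, Lemma 5(c) gives $c\in R$.

We can now define an algebra homomorphism
$$\rho:U(\mathfrak{gl}_{n+1})\to R,\qquad E_{ij}\mapsto e_{ij}-\delta_{ij}c .$$
It restricts to the given action of $\mathfrak g$, and $\rho(I)-a=-(n+1)c$ is nilpotent. By Lemma 1, it remains to show that $\rho$ kills all the minors. By antisymmetry and (F1), it suffices to check one minor for each possible size of $\{i,k\}\cap\{j,l\}$.

*One common index.* We have $\Delta^{1n}_{0n}=E_{10}E_{nn}-E_{n0}E_{1n}$, so
$$\rho(\Delta^{1n}_{0n})=m-xc=0 .$$

*No common index.* For distinct $i,j,k,l$ we have $\Delta^{ik}_{jl}=[E_{kl},\Delta^{il}_{jl}]$, which $\rho$ kills by the first case.

*Two common indices.* Since $E_{10}$ commutes with $E_{nn}$ and $E_{n0}$,
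$$
\begin{aligned}
\Delta^{0n}_{0n}E_{10}
&=(E_{00}E_{nn}-E_{0n}E_{n0}+E_{00})E_{10}\\
&=E_{00}(E_{10}E_{nn}-E_{1n}E_{n0}+E_{10})+(E_{00}E_{1n}-E_{0n}E_{10})E_{n0}\\
&=E_{00}\,\Delta^{1n}_{0n}+\Delta^{01}_{0n}\,E_{n0}.
\end{aligned}
$$
By the first case, $\rho(\Delta^{0n}_{0n})\,x=0$. As $x$ is invertible in $R_x\supseteq R$, we get $\rho(\Delta^{0n}_{0n})=0$.

Thus $\rho$ factors through $\mathcal D^E$. This proves Proposition 3, and with it the theorem. ∎
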